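# Hochberg's procedure for arbitrarily correlated two-sided t-tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochberg's step-up procedure is a standard tool for controlling the familywise error rate (FWER). Its usual justification is the Simes inequality, which for two-sided normal or $t$ statistics has been established only under restrictions on the correlation matrix. Here we show that the procedure itself needs no such restriction at small levels. There is an absolute constant $\alpha_0>0$ such that, at every level $\alpha\le\alpha_0$, it controls FWER for two-sided $t$-tests with a common variance estimate. The same constant serves for every number of hypotheses, every correlation matrix and every number of degrees of freedom. No correction of the critical values is needed, and the bound $\alpha$ is attained. We also prove control at any level for which the squared $t$ quantile is at least the number of degrees of freedom. The constant $\alpha_0$ is not computed, so conventional levels remain open for larger degrees of freedom.

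## 1 Introduction

Consider the linear model
$$y=X\beta+z,\qquad z\sim\mathcal N(0,\sigma^2\mathbf I_n),$$
where $X$ is known and $\beta$, $\sigma$ are unknown. In many applications one tests whether each of $m$ estimable linear functions of $\beta$ is zero. These may be single coefficients, comparisons with a control, or pairwise differences. The resulting $t$ statistics share one variance estimate, and their numerators can have any correlation matrix, including a singular one.

Holm's procedure [9] controls FWER under any dependence. Hochberg [7] applied the same critical values in the step-up direction. His procedure always rejects at least as many hypotheses, but its validity is deduced from the Simes inequality [14]. That inequality holds for independent p-values and under positive dependence of the MTP$_2$ or PRDS type [13, 2]. Absolute values of correlated normal variables are MTP$_2$ only for special covariance matrices [10], so these results do not cover general two-sided tests. Negatively dependent statistics have been studied in [8, 6].

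Recent work has clarified what can be expected without such assumptions. Dobriban [5] and Lei [11] showed that the Benjamini–Hochberg procedure can exceed its nominal false discovery rate for correlated two-sided Gaussian tests. Zhang [18] proved exact Simes inequalities for two-sided Gaussian tests under conditions on the covariance. Wei [17] asked whether the size of the Simes test for correlated $t$ statistics is bounded by a constant times its level. We know of no published result giving exact FWER control of Hochberg's procedure for $t$-tests, at a fixed level, for all dimensions, correlation matrices and degrees of freedom.

In this article we prove such a result for all sufficiently small levels. An asymptotic bound $\alpha(1+o(1))$ would not be enough, because the error rate equals $\alpha$ for identical statistics and can be $\alpha-O(\alpha^2)$ for uncorrelated ones. Our proof starts from the leave-one-out representation used in the analysis of false discovery rates [2]. We show that increasing one statistic can remove a rejection only through a residual of the wrong sign. We then compare the cost of this event with the overlap between the Bonferroni rejection regions. The external results that we need are the inequalities of Anderson and Šidák and the Gaussian isoperimetric and Poincaré inequalities.

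## 2 Control of the familywise error rate

### 2.1 Formulation of the problem

Let $Y\sim\mathcal N(0,\Sigma)$, where $\Sigma=(\rho_{ij})$ is an $m\times m$ correlation matrix. Let $S>0$ be independent of $Y$, with $\nu S^2\sim\chi^2_\nu$ and $\nu\ge1$. For $\nu=\infty$ put $S=1$. We observe $T_i=(\mu_i+Y_i)/S$ and test the hypotheses $\mu_i=0$.

Define $q(u)$ by $\mathbb P(|t_\nu|\ge q(u))=u$. The two-sided p-value $p_i$ is given by $q(p_i)=|T_i|$. Throughout,
$$x:=q(\alpha),\qquad c_k:=\frac{\alpha}{m-k+1},\qquad N(c):=|\{i:p_i\le c\}|.$$

**Definition 2.1.** Let $R:=\max\{k:N(c_k)\ge k\}$, with $R=0$ if there is no such $k$. Hochberg's procedure rejects the hypotheses with $p_i\le c_R$ when $R\ge1$, and none otherwise. FWER is the probability of rejecting at least one true hypothesis.

By maximality, $N(c_R)=R$ whenever $R\ge1$.

**Theorem 2.2** (FWER control under arbitrary correlation). *There is an absolute constant $\alpha_0>0$ with the following property. For every $m$, $\mu$, $\Sigma$ and $\nu\in[1,\infty]$, Hochberg's procedure satisfies $\mathrm{FWER}\le\alpha$ provided that either*

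*(a) $q(\alpha)^2\ge\nu$, or*

*(b) $\alpha\le\alpha_0$.*

Equality holds when $\mu=0$ and all statistics coincide. Part (a) covers, for example, $\nu\le5$ at $\alpha=0.05$ and $\nu\le10$ at $\alpha=0.01$.

We start with two reductions. Suppose that there are $m_0$ true hypotheses and $r\ge1$ of them are rejected. Then $m-R\ge m_0-r$, so their p-values are at most $\alpha/(m_0-r+1)$. Hence the procedure applied to the true hypotheses alone also makes a rejection. It is therefore enough to take $\mu=0$ and prove
$$\mathbb P(R\ge1)\le\alpha. \tag{2.1}$$
The case $m=1$ is trivial, so let $m\ge2$. The events $\{p_i=c_k\}$ have probability zero, so the left side of (2.1) is continuous in $(\nu,\Sigma)$. Thus we may assume that $\nu<\infty$ and $\Sigma$ is nonsingular.

We write $\Phi$ for the standard normal distribution function and $\bar\Phi=1-\Phi$. Put
$$A:=\{N(c_1)\ge1\},\qquad L:=\{R=m\}=\{\max_i p_i\le\alpha\},$$
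$$\Delta:=\alpha-\mathbb P(A)=\mathbb E\,(N(c_1)-1)_+ .$$
Šidák's inequality [15] for $t$ statistics with a common denominator gives $\mathbb P(A^c)\ge(1-\alpha/m)^m\ge(1-\alpha/2)^2$. Therefore
$$\Delta\ge\alpha^2/4. \tag{2.2}$$

### 2.2 Conditioning on one statistic

Fix $i$. Changing signs of the other coordinates does not affect the p-values, so we may assume $\rho_j:=\rho_{ij}\ge0$. Write $Y_j=\rho_jY_i+W_j$ for $j\ne i$. The Gaussian vector $W$ is independent of $(Y_i,S)$, and $W_j$ has variance $\sigma_j^2=1-\rho_j^2$.

The variable $V:=(S^2+Y_i^2/\nu)^{1/2}$ is independent of $T_i$, and $\nu V^2\sim\chi^2_{\nu+1}$. Hence $\xi:=W/V$ is independent of $T_i$, and $T_j=T_j(T_i)$, where
$$T_j(y):=\rho_jy+w(y)\,\xi_j,\qquad w(y):=\sqrt{1+y^2/\nu}. \tag{2.3}$$
By the symmetry of $\xi$, conditioning on $p_i=u$ amounts to putting $y=q(u)$ in (2.3). For fixed $\xi$, let $R(u)$ be the resulting number of rejections.

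Define the event
$$B_i(c):=\{\min_{j\ne i}\xi_j\le-q(c)\}.$$
Since $V\ge S$ and $\sigma_j\le1$, we have
$$\mathbb P(B_i(c))\le mc/2. \tag{2.4}$$

**Lemma 2.3.** *Let $0<z\le y\le y'$. If $|T_j(y)|\ge z$ and $|T_j(y')|<z$, then $z^2<\nu$ and $\xi_j\le-z$.*

*Proof.* Suppose first that $T_j(y)\ge z$. If $\xi_j\ge0$, then $T_j$ is nondecreasing. If $\xi_j<0$, then $T_j(y)/y=\rho_j+\xi_j\sqrt{y^{-2}+\nu^{-1}}$ is increasing. In both cases $T_j(y')\ge z$, which is excluded.

Thus $T_j(y)\le-z<T_j(y')$. This means that $f(y)\le-\xi_j<f(y')$ for $f(t):=(z+\rho_jt)/w(t)$. The derivative $f'(t)$ has the sign of $\rho_j-zt/\nu$, so $y<\rho_j\nu/z$. It follows that $z^2\le zy<\nu$. Moreover, $f$ increases on $[0,y]$, so $-\xi_j\ge f(y)\ge f(0)=z$. ∎

Let $\mathcal U:=\{u\in(0,\alpha]:R(u)\ge1,\ u\le c_{R(u)}\}$ be the set of values of $p_i$ for which hypothesis $i$ is rejected. It contains $(0,c_1]$. Lemma 2.3 gives the following persistence property:
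$$u\in\mathcal U,\ u'\le u\ \Longrightarrow\ R(u')\ge R(u),\quad\text{unless $x^2<\nu$ and $B_i(c_{R(u)})$ occurs.} \tag{2.5}$$

Define three functions of $\xi$:
$$I_i:=\int_{\mathcal U}\frac{du}{R(u)},\qquad G_i:=\int_0^{c_1}\Big(1-\frac1{R(u)}\Big)du,\qquad M_i:=\int_0^\alpha\mathbf 1_{\{R(u)=m\}}\,du .$$
Then $\mathbb E M_i=\mathbb P(L)$. On $\{R\ge1\}$ we have $\sum_i\mathbf 1_{\{p_i\le c_R\}}/R=1$, so
$$\mathbb P(R\ge1)=\sum_i\mathbb E I_i=\alpha-\Gamma+\Lambda, \tag{2.6}$$
where
$$\Gamma:=\sum_i\mathbb EG_i,\qquad \Lambda:=\sum_i\mathbb E\Big[\frac{\mathbf 1_{\{R\ge2,\ c_1<p_i\le c_R\}}}{R}\Big].$$
Since $R\ge N(c_1)$, we have $\Gamma\ge\Delta$.

If $u\in\mathcal U\cap(c_{k-1},c_k]$, then $R(u)\ge k$. This interval therefore contributes at most $c_1\omega_k$ to $I_i$, where, with $j=m-k+1$,
$$\omega_k:=\frac{c_k-c_{k-1}}{kc_1}=\frac{m}{kj(j+1)}\le\frac1{j(j+1)}+\frac1{k(j+1)}. \tag{2.7}$$
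The sum of the last terms over $2\le k\le m$ is
$$r_m:=\frac2{m+2}\sum_{k=2}^m\frac1k .$$
It is at most $1$ and tends to zero. Consequently,
$$I_i\le3c_1\quad\text{for every }\xi. \tag{2.8}$$

**Lemma 2.4.** *If $x^2\ge\nu$, or if $B_i(\alpha)$ does not occur, then*
$$c_1-I_i\ \ge\ \tfrac14\min\{G_i,\ (\alpha-M_i)/m\}\ \ge\ 0 .$$

*Proof.* By (2.5), $\mathcal U$ is an interval on which $R$ is nonincreasing. Let $k$ be the minimum of $R$ on $\mathcal U$. Then $\mathcal U\subset(0,c_k]$.

If $k=1$, then $c_1-I_i=G_i$. If $1<k<m$, then
$$I_i\le\frac{c_k}k=\frac{m\,c_1}{k(m-k+1)}\le\frac34c_1,$$
and $G_i\le c_1$. If $k=m$, then $I_i=M_i/m$. ∎

### 2.3 Control for few degrees of freedom

*Proof of Theorem 2.2(a).* Lemma 2.4 gives $I_i\le c_1$ for every $i$ and every $\xi$. Now (2.6) yields (2.1). ∎

### 2.4 Control for arbitrary degrees of freedom

From now on we assume $\nu>x^2$. The phrase "for small $\alpha$" refers to a threshold that may depend on constants fixed earlier, but never on $m$, $\nu$ or $\Sigma$. The same convention applies to $o(1)$.

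Put $m_*:=10^5$. For $m<m_*$, let $\rho_*:=\max_{i\ne j}|\rho_{ij}|$. For $m\ge m_*$, let $\rho_*$ be the largest number such that at least one tenth of the pairs $i\ne j$ have $|\rho_{ij}|\ge\rho_*$. Set
$$\kappa:=\sqrt{\frac{1-\rho_*}{1+\rho_*}} .$$

*Proof of Theorem 2.2(b).* We distinguish two cases according to the size of $\kappa x$. The absolute constant $K$ separating them is chosen in the first case.

**Case 1: $\kappa x\ge K$.** Let $k_*:=3$ if $m<m_*$, and $k_*:=0.9m$ otherwise. Denote by $\Lambda'$ the part of $\Lambda$ coming from $R<k_*$. The remaining part is at most $\mathbb P(N(\alpha)\ge k_*)$.

Suppose that $m<m_*$, and let
$$g_i(u):=\mathbb P\big(\min_{j\ne i}p_j\le c_2\mid p_i=u\big).$$
Anderson's inequality [1] states that the probability of a symmetric convex set under a centered Gaussian law does not increase when the set is shifted further along a line. By (2.3), the complementary event is
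$$\Big|\xi_j+\frac{\rho_jy}{w(y)}\Big|<\frac{q(c_2)}{w(y)}\quad\text{for all }j\ne i .$$
As $y$ grows, the shift increases and the cube shrinks. Conditioning on $V$, we see that $g_i$ is nonincreasing in $u$. Hence
$$\Lambda'\le\frac12\sum_i\int_{c_1}^{c_2}g_i\ \le\ \frac1{m-1}\cdot\frac12\sum_i\int_0^{c_1}g_i\ \le\ \frac{\Gamma}{m-1}.$$
For $m=2$ we have $\Lambda=\Lambda'$, and (2.1) follows. For $m\ge3$ we obtain $\Lambda'\le\Gamma/2$.

Suppose now that $m\ge m_*$. By (2.7), the values $u>c_1$ with $R(u)<0.9m$ contribute at most $c_1\Omega$ to $I_i$, where
$$\Omega:=\sum_{2\le k<0.9m}\omega_k\le\frac{100\log m}m .$$
If there is such a value in $\mathcal U$, then $c_{R(u)}\le10\alpha/m$. By (2.5), either $B_i(10\alpha/m)$ occurs, or $R\ge2$ on $(0,c_1]$ and so $G_i\ge c_1/2$. Using (2.4) and (2.2), we get
$$\Lambda'\le2\Omega\Gamma+5\Omega\alpha^2\le22\,\Omega\,\Gamma\le\Gamma/2 .$$

It remains to bound $\mathbb P(N(\alpha)\ge k_*)$. Call a triple of distinct indices *good* if its three absolute correlations are at most $\rho_*$. For $m<m_*$ every triple is good. For $m\ge m_*$ at least 70% of the triples are good. On $\{N(\alpha)\ge0.9m\}$, at least 72% of all triples have their three p-values at most $\alpha$, so at least 40% have both properties.

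The union bound in the first situation, and Markov's inequality in the second, together with Corollary B.2(i), give
$$\mathbb P(N(\alpha)\ge k_*)\le m_*^3\big(\eta(K)\Delta+\alpha^3\big),$$
where $\eta(K)\to0$ as $K\to\infty$. Fix $K$ so that $m_*^3\eta(K)\le1/8$. By (2.2), the right side is at most $\Delta/4$ for small $\alpha$. Thus $\Lambda\le\Gamma/2+\Delta/4\le\Gamma$, and (2.6) gives (2.1).

**Case 2: $\kappa x<K$.** By Corollary B.2(ii), $\Delta\ge\delta\alpha$ for an absolute constant $\delta\in(0,1]$. If $\mathbb P(L)\ge\delta\alpha/8$, then (2.1) follows from Lemma C.1. We may therefore assume
$$\mathbb P(L)<\delta\alpha/8. \tag{2.9}$$

First let $m\le\alpha^{-1/2}$. Since $G_i\le c_1$, Lemma 2.4 and (2.8) imply
$$c_1-I_i\ge\tfrac14(G_i-M_i/m)-3c_1\mathbf 1_{B_i(\alpha)} .$$
Taking expectations, summing over $i$ and using (2.4), we obtain
$$\alpha-\mathbb P(R\ge1)\ge\tfrac14\big(\Delta-\mathbb P(L)\big)-3\alpha^{3/2}.$$
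This is positive for small $\alpha$.

Now let $m>\alpha^{-1/2}$, so that $m\to\infty$ as $\alpha\to0$. Outside $A$, all rejected p-values exceed $c_1$. The argument leading to (2.7) therefore gives
$$\mathbb P(A^c,\ 1\le R\le k_0)\le\alpha\sum_{k=2}^{k_0}\omega_k .$$
Put $L':=\{N(\alpha)\ge m-\sqrt m\}$. Taking $k_0=\lfloor m-\sqrt m\rfloor$ and then $k_0=m-1$, we get
$$\mathbb P(R\ge1)\le\mathbb P(A)+\mathbb P(L')+o(\alpha), \tag{2.10}$$
$$\mathbb P(R\ge1)\le\mathbb P(A)+\mathbb P(L)+\alpha/2+o(\alpha). \tag{2.11}$$
If $\mathbb P(L')\le\delta\alpha/2$, then (2.10) and $\mathbb P(A)\le(1-\delta)\alpha$ prove (2.1). Suppose that $\mathbb P(L')>\delta\alpha/2$. We will show that $\mathbb P(A)\le\alpha/4$, which by (2.9) and (2.11) is enough.

Since $\sum_i\mathbb P(p_i\le\alpha,L')\ge(m-\sqrt m)\,\mathbb P(L')$, some $i$ satisfies
$$\mathbb P(L'\mid p_i\le\alpha)\ge\delta/4 .$$
Apply Lemma A.2 with $\eta=\delta/10$, obtaining a constant $K_2$, and let
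$$\mathcal W:=\{j\ne i:\ \sigma_jx\ge K_2\}.$$
If $|\mathcal W|\ge2\sqrt m$, then on $L'$ at least half of the p-values indexed by $\mathcal W$ are at most $\alpha$. Markov's inequality would give $\mathbb P(L'\mid p_i\le\alpha)\le\delta/5$, a contradiction. Hence $|\mathcal W|<2\sqrt m$.

Fix $j\notin\mathcal W\cup\{i\}$, and use (2.3) with the roles of $i$ and $j$ exchanged. For $y\ge x$ we have $w(y)/y\le\sqrt2/x$, and $1-\rho_j\le\sigma_j^2\le K_2^2/x^2$. By (A.3), the residual is at most $10\sigma_j$ in absolute value with probability at least $49/50$. On this event, if $|T_j|=y\ge x$, then
$$|T_i|\ge y\,(1-C/x^2),\qquad C:=K_2^2+15K_2 .$$
By (A.1), for small $\alpha$ we have
$$q(\alpha/m)\ge x+\frac{2C+7}x,\qquad q(\alpha/8)\le x+\frac7x .$$
It follows that $\mathbb P(p_i>\alpha/8\mid p_j\le\alpha/m)\le1/50$. Therefore
$$\mathbb P(A)\le\frac\alpha8+\frac\alpha{50}+\frac{2\alpha}{\sqrt m}\le\frac\alpha4,$$
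which finishes the proof. ∎

## 3 Discussion

Theorem 2.2 shows that, below one absolute level, Hochberg's procedure is valid for any family of two-sided $t$-tests in a Gaussian linear model. The procedure does not need to know the correlation matrix, and the threshold does not deteriorate with the number of tests or depend on the degrees of freedom.

The result falls short of a solution at conventional levels. We have not computed $\alpha_0$, and the value implicit in our estimates is far too small for practical use. Part (a) is explicit but covers only small $\nu$. Whether the conclusion holds at $\alpha=0.05$ for all $\nu$ is not decided here.

The proof also does not give the Simes inequality. It uses the fact that Hochberg's intermediate critical values are at most three quarters of those of Simes. This leaves slack of order $\alpha^2$ near independence, where the Simes test has none. Weakening this requirement, and treating statistics with separate variance estimates, are natural topics for further work.

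## References

1. Anderson T. W. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. Amer. Math. Soc.* 6:170–176, 1955.
2. Benjamini Y. and Yekutieli D. The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* 29:1165–1188, 2001.
3. Borell C. The Brunn–Minkowski inequality in Gauss space. *Invent. Math.* 30:207–216, 1975.
4. Boucheron S., Lugosi G. and Massart P. *Concentration Inequalities.* Oxford University Press, 2013.
5. Dobriban E. The Benjamini–Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208, 2026.
6. Gou J. and Tamhane A. C. Hochberg procedure under negative dependence. *Statist. Sinica* 28:339–362, 2018.
7. Hochberg Y. A sharper Bonferroni procedure for multiple tests of significance. *Biometrika* 75:800–802, 1988.
8. Hochberg Y. and Rom D. Extensions of multiple testing procedures based on Simes' test. *J. Statist. Plann. Inference* 48:141–152, 1995.
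9. Holm S. A simple sequentially rejective multiple test procedure. *Scand. J. Statist.* 6:65–70, 1979.
10. Karlin S. and Rinott Y. Total positivity properties of absolute value multinormal variables with applications to confidence interval estimates and related probabilistic inequalities. *Ann. Statist.* 9:1035–1049, 1981.
11. Lei L. How much can Gaussian dependence inflate the Benjamini–Hochberg procedure's FDR? arXiv:2607.14812, 2026.
12. Ledoux M. and Talagrand M. *Probability in Banach Spaces.* Springer, 1991.
13. Sarkar S. K. Some probability inequalities for ordered MTP$_2$ random variables: a proof of the Simes conjecture. *Ann. Statist.* 26:494–504, 1998.
14. Simes R. J. An improved Bonferroni procedure for multiple tests of significance. *Biometrika* 73:751–754, 1986.
15. Šidák Z. Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.* 62:626–633, 1967.
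16. Sudakov V. N. and Tsirelson B. S. Extremal properties of half-spaces for spherically invariant measures. *J. Soviet Math.* 9:9–18, 1978.
17. Wei Z. Uniform FDR consistency of the Benjamini–Hochberg procedure under Gaussian dependence. arXiv:2611.40273, 2026.
18. Zhang X. Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513, 2026.

## A Tail estimates

In all appendices $\nu>x^2$, $\alpha$ is small, and the notation is that of Section 2.

**Lemma A.1.** *As $\alpha\to0$, we have $x\to\infty$ uniformly in $\nu$. Moreover,*
$$\alpha e^{-4xd}\le\mathbb P(|t_\nu|\ge x+d)\le\alpha e^{-xd/3}\qquad(0\le d\le x), \tag{A.1}$$
$$2\bar\Phi(x)\le\alpha,\qquad \mathbb P(S<e^{-4})\le\alpha^3, \tag{A.2}$$
$$\mathbb EV^{-2}\le2,\qquad \mathbb P(1/2\le V\le2)=1-o(1). \tag{A.3}$$

*Proof.* The function $\bar\Phi$ is convex and decreasing on $[0,\infty)$, and $\mathbb ES\le1$. Hence $\alpha=2\mathbb E\bar\Phi(xS)\ge2\bar\Phi(x)$. Thus $x\to\infty$ and $\alpha\ge e^{-x^2}$. The Chernoff bound gives $\mathbb P(S<s)\le(es^2)^{\nu/2}$, which proves (A.2). Statement (A.3) follows from $\nu V^2\sim\chi^2_{\nu+1}$ and $\nu>x^2$.

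Let $f$ be the density of $t_\nu$. The derivative of $f(y)w(y)^2/y$ is $-f(y)(1+y^{-2})$. Integrating from $y$ to infinity shows that the hazard rate of $|t_\nu|$ lies between $y/w(y)^2$ and $(1+y^{-2})\,y/w(y)^2$. On $[x,2x]$ it therefore lies in $[x/3,4x]$, which proves (A.1). ∎

**Lemma A.2.** *For every $\eta>0$ there is $K_\eta$ such that, for small $\alpha$,*
$$\sigma_jx\ge K_\eta\quad\Longrightarrow\quad\mathbb P(p_j\le\alpha\mid p_i\le\alpha)\le\eta .$$

*Proof.* We may assume $\eta<1$. By (A.1), given $p_i\le\alpha$, the value $y=|T_i|$ lies in $[x,x+C/x]$ with probability at least $1-\eta/2$, where $C:=3\log(2/\eta)$. On this interval $w(y)\le2$.

If $T_j(y)\ge x$, then
$$w(y)\xi_j\ge(1-\rho_j)x-C/x\ge\sigma_j^2x/2-C/x .$$
When $K_\eta^2\ge4C$, this gives $\xi_j/\sigma_j\ge K_\eta/8$. If $T_j(y)\le-x$, then $\xi_j\le-x/2$. By (A.3) and Chebyshev's inequality, these two events have total probability at most $128/K_\eta^2+8/x^2$. This is at most $\eta/2$ for large $K_\eta$ and small $\alpha$. ∎

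## B Overlap of the Bonferroni rejection regions

We use the Gaussian isoperimetric inequality [3, 16] (see also [12]). If a Borel set has standard Gaussian measure $\Phi(t)$, then its Euclidean $r$-neighborhood has measure at least $\Phi(t+r)$. We also use that the normal hazard rate at $t\ge0$ lies between $t$ and $t+1$.

**Lemma B.1.** *There is an absolute constant $c_*>0$ such that*
$$\Delta\ge c_*\,\mathbb E\big[\bar\Phi(xS)\,\bar\Phi(\kappa xS)\,\mathbf 1_{\{xS\ge1\}}\big].$$

*Proof.* Define a nondecreasing function $\varphi$ by $\varphi(b):=\bar\Phi(\kappa\bar\Phi^{-1}(b))$ for $0<b<1/2$, and $\varphi(b):=1/2$ for $b\ge1/2$. Condition on $S=s$, and put
$$z:=q(c_1)s,\qquad a=a(s):=m\bar\Phi(z),\qquad \Delta(s):=\mathbb E\big[(N(c_1)-1)_+\mid S=s\big].$$
We first prove that
$$\Delta(s)\ge ca\,\varphi(ca),\qquad c:=1/m_* . \tag{B.1}$$

For $m<m_*$, take a pair with absolute correlation $\rho_*$, and change a sign to make the correlation nonnegative. Both variables exceed $z$ with probability at least $\bar\Phi(z)\bar\Phi(\kappa z)=(a/m)\varphi(a/m)$. This proves (B.1).

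Let $m\ge m_*$. We may assume $\Delta(s)<a/50$, since otherwise (B.1) holds. By the definition of $\rho_*$, there are at least $m/20$ indices $i$ for which the set
$$J:=\{j\ne i:\ |\rho_{ij}|\ge\rho_*\}$$
has at least $m/21$ elements. Fix such an $i$, and choose signs so that $\rho_{ij}\ge\rho_*$ on $J$. Let
$$E:=\{\max_{j\in J}Y_j>z\},\qquad h(y):=\mathbb P(E\mid Y_i=y).$$
Counting the exceedances in $J$ gives
$$\mathbb P(E)\ge|J|\bar\Phi(z)-\Delta(s)\ge\bar\Phi(z)+a/40. \tag{B.2}$$

Put $\sigma_*:=(1-\rho_*^2)^{1/2}$, and represent $W$ as a linear image of a standard Gaussian vector. Moving that vector by a distance $r$ changes each $W_j$, $j\in J$, by at most $\sigma_*r$. Increasing $y$ by $d$ increases each $Y_j$, $j\in J$, by at least $\rho_*d$. The isoperimetric inequality therefore gives
$$\Phi^{-1}(h(y))\le\Phi^{-1}(h(z))-\frac{\rho_*}{\sigma_*}(z-y)\qquad(y\le z).$$
Integrating over $Y_i$, we obtain
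$$\mathbb P(E)\le\bar\Phi(z)+\Phi\big(\sigma_*\Phi^{-1}(h(z))-\rho_*z\big).$$
Let $z':=\bar\Phi^{-1}(a/40)$, so that $z'\le z$. Comparing with (B.2) yields
$$h(z)\ge\Phi\Big(\frac{\rho_*z-z'}{\sigma_*}\Big)\ge\bar\Phi(\kappa z')\ge\varphi(a/40).$$
The function $h$ is nondecreasing, and $(N-1)_+\ge\frac12N\mathbf 1_{\{N\ge2\}}$. Summing over the chosen indices $i$ gives
$$\Delta(s)\ge\frac12\cdot\frac m{20}\,\bar\Phi(z)\,\varphi(a/40)=\frac a{40}\,\varphi(a/40),$$
which proves (B.1).

We now average over $S$. Let $\psi(b):=\int_0^b\varphi$ and $\pi(s):=\bar\Phi(xs)$. The function $\psi$ is convex, and $\Delta(s)\ge\psi(ca(s))$. Both $a(S)$ and $\pi(S)$ have mean $\alpha/2$. The ratio $a(s)/\pi(s)$ decreases in $s$, because $q(c_1)>x$ and the normal hazard rate is increasing. So $a-\pi$ changes sign once, from positive to negative. Since $\varphi(c\pi(s))$ is nonincreasing in $s$,
$$\mathbb E\psi(ca(S))-\mathbb E\psi(c\pi(S))\ge c\,\mathbb E\big[\varphi(c\pi(S))\,(a(S)-\pi(S))\big]\ge0 .$$

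Finally, $\psi(c\pi)\ge(c\pi/2)\,\varphi(c\pi/2)$. For $t=xs\ge1$ and $C:=\log(2/c)$, the hazard bounds give $\bar\Phi^{-1}(c\pi(s)/2)\le t+C/t$, and hence
$$\varphi(c\pi(s)/2)\ge\bar\Phi(\kappa t+\kappa C/t)\ge e^{-C(2+C)}\,\bar\Phi(\kappa t).$$
This proves the lemma. ∎

**Corollary B.2.** *Fix $K>0$. For small $\alpha$ the following statements hold.*

*(i) If $\kappa x\ge K$, then every good triple $(i,j,l)$ satisfies*
$$\mathbb P(p_i\le\alpha,\ p_j\le\alpha,\ p_l\le\alpha)\le\eta(K)\Delta+\alpha^3,$$
*where $\eta(K)$ depends only on $K$ and tends to zero as $K\to\infty$.*

*(ii) If $\kappa x<K$, then $\Delta\ge\delta\alpha$ for some $\delta>0$ depending only on $K$.*

*Proof.* (i) Each of the eight signed sums of $Y_i,Y_j,Y_l$ has variance at most $3+6\rho_*$. Thus all three absolute values exceed $t$ with probability at most $8\bar\Phi\big(t\sqrt{3/(1+2\rho_*)}\big)$. Observe that
$$\frac3{1+2\rho_*}-(1+\kappa^2)=\frac{\kappa^2}{1+2\rho_*}\ge\frac{\kappa^2}3 .$$
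For $t\ge1$, the hazard bounds show that this probability is at most
$$C\,(1+\kappa t)\,e^{-\kappa^2t^2/6}\;\bar\Phi(t)\,\bar\Phi(\kappa t),$$
with an absolute constant $C$. Put $t=xS$. On $\{S\ge e^{-4}\}$ we have $t\ge1$ and $\kappa t\ge e^{-4}K$. The claim follows from Lemma B.1 and (A.2).

(ii) By Lemma B.1 and (A.2),
$$\Delta\ge c_*\bar\Phi(2K)\,\mathbb E\big[\bar\Phi(xS)\mathbf 1_{\{1/x\le S\le2\}}\big]\ge c_*\bar\Phi(2K)\big(\alpha/2-\alpha^3-\bar\Phi(2x)\big).$$
The last factor is at least $\alpha/4$ for small $\alpha$. ∎

## C Nearly identical statistics

We use the Gaussian Poincaré inequality [4]: a function of a standard Gaussian vector with Lipschitz constant $\ell$ has variance at most $\ell^2$.

**Lemma C.1.** *Fix $\varepsilon\in(0,1)$. For small $\alpha$, if $\mathbb P(L)\ge\varepsilon\alpha$, then $\mathbb P(R\ge1)\le\alpha$.*

*Proof.* By (2.6), it is enough to show that $\mathbb EI_i\le c_1$ for each $i$. Fix $i$. For a nonempty set $J$ of indices other than $i$, put
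$$Z_J:=\max_{j\in J}|W_j|,\qquad D_J:=\max_{j\in J}(-W_j)_+ .$$
We omit the subscript when $J$ contains all these indices. Let $b:=\mathbb EZ$.

**Step 1: $b\le K_3/x$ for a constant $K_3$ depending only on $\varepsilon$.** Since $\mathbb P(L\mid p_i\le\alpha)\ge\varepsilon$, Lemma A.2 gives $\sigma_j\le K_1/x$ for all $j$, where $K_1=K_{\varepsilon/2}$. By (A.1),
$$y_1:=q(\varepsilon\alpha/4)\le x+C_1/x,\qquad C_1:=3\log(4/\varepsilon).$$
Let $F$ be the event that, for some $y\in[x,y_1]$, all $|T_j(y)|$ are at least $x$. Then $M_i\le\varepsilon\alpha/4+\alpha\mathbf 1_F$, so $\mathbb P(F)\ge3\varepsilon/4$.

Suppose that $b>K_3/x$. Adding one index to $J$ increases $\mathbb EZ_J$ by at most $K_1/x$. We can therefore choose $J$ with
$$K_3/x\le\mathbb EZ_J\le(K_3+K_1)/x .$$
By symmetry $\mathbb ED_J\ge K_3/(2x)$, and by the Poincaré inequality $\operatorname{Var}D_J\le K_1^2/x^2$. Chebyshev's and Markov's inequalities, together with (A.3), show that
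$$\frac{K_3}{8x}\le\frac{D_J}V<\frac x2$$
with probability at least $1-16K_1^2/K_3^2-o(1)$.

Take $K_3>8C_1$. On this event, the index $j$ attaining $D_J$ satisfies, for all $y\in[x,y_1]$,
$$-x<-\frac{2D_J}V\le T_j(y)\le y_1-\frac{D_J}V<x .$$
So $F$ fails. For large $K_3$ and small $\alpha$, this contradicts $\mathbb P(F)\ge3\varepsilon/4$.

**Step 2: the gain exceeds the cost of residuals of the wrong sign.** We have $\sigma_j\le\sqrt{\pi/2}\,b$, so the Poincaré inequality gives $\mathbb EZ^2\le3b^2$. Hence $\mathbb E[Z\mathbf 1_{\{Z\le6b\}}]\ge b/2$. Put
$$d:=D/V,\qquad E:=\{Z\le6b,\ 1/2\le V\le2\}.$$
By symmetry, independence of $W$ and $V$, and (A.3),
$$\mathbb E[d\,\mathbf 1_E]\ge b/16. \tag{C.1}$$

On $E$ we have $|\xi_j|\le12K_3/x$ for all $j$, so $B_i(\alpha)$ does not occur. Also $1-\rho_j\le\sigma_j^2\le4K_3^2/x^2$. Put $C_2:=8K_3^2+24K_3$. Then (2.3) gives $T_j(x+C_2/x)\ge x$ for every $j$. By (A.1) and (2.5), $R(u)=m$ for all $u\le\theta\alpha$, where $\theta:=e^{-4C_2}$. Consequently,
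$$G_i\ge\theta c_1/2\quad\text{on }E .$$

Still on $E$, for $x\le y<x+d$ the index attaining $D$ satisfies $|T_j(y)|<x$. Thus $M_i\le\alpha e^{-xd/3}$ by (A.1). Since $xd\le12K_3$ on $E$, Lemma 2.4 gives
$$c_1-I_i\ge\gamma\,c_1\,x\,d\quad\text{on }E,$$
with $\gamma>0$ depending only on $\varepsilon$.

Outside $B_i(\alpha)$ we always have $c_1-I_i\ge0$, and on $B_i(\alpha)$ we have $c_1-I_i\ge-2c_1$ by (2.8). Markov's inequality and (A.3) give
$$\mathbb P(B_i(\alpha))\le\mathbb E[Z/V]/x\le2b/x .$$
Together with (C.1), this yields
$$c_1-\mathbb EI_i\ge c_1b\Big(\frac{\gamma x}{16}-\frac4x\Big),$$
which is nonnegative for small $\alpha$. ∎
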